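# Dual prices clear nonconvex resource allocation games up to an optimal dimension-free error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks proved that linear prices enforce a capacity vector in a resource allocation game exactly when a master problem has zero duality gap. We remove the gap condition. A price vector is dual optimal if and only if it supports a lottery over exact pure equilibria that clears the market in expectation and, in every outcome, up to an error $O(\rho)$ on each resource. Here $\rho$ measures the nonconvexity of a single player's demand, and the constant is independent of the numbers of players and resources. For quasi-linear markets with $\Delta$-substitute preferences the error is $O(\sqrt\Delta)$. This improves the linear bound of Nguyen and Vohra and has the optimal order. The main tool is a rounding theorem for polytopes, which also gives the Komlós bound under an arbitrary matroid constraint.

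## 1. The model and known results

There are $n$ players, $m$ resources and a capacity vector $u\in\mathbb R^m$. Player $i$ has a nonempty compact strategy set $X_i\subset\mathbb R^{d_i}$, a continuous consumption map $g_i:X_i\to\mathbb R^m$, and a lower semicontinuous cost $\pi_i:X_i\to\mathbb R$. No convexity is assumed. As in [H], costs may depend on the target $u$ as an exogenous parameter. We hold this parameter fixed until Section 6. Utility maximization is covered by changing signs.

Put $X=\prod_iX_i$, $\ell(x)=\sum_i g_i(x_i)$ and $\pi(x)=\sum_i\pi_i(x_i)$. The master problem and its dual function are
$$\mathrm{OPT}=\min\{\pi(x):x\in X,\ \ell(x)\le u\},\qquad \mu(\lambda)=\min_{x\in X}\ \pi(x)+\lambda^{\mathsf T}(\ell(x)-u).$$
For $\lambda\in\mathbb R^m_+$, let $\mathrm{BR}_i(\lambda)$ be the set of minimizers of $\pi_i+\lambda^{\mathsf T}g_i$ on $X_i$. The *demand set* of player $i$ is the compact set $S_i(\lambda)=g_i(\mathrm{BR}_i(\lambda))$.

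A pair $(x,\lambda)$ *clears* $u'\in\mathbb R^m$ if
$$x_i\in \mathrm{BR}_i(\lambda)\ \text{ for all } i,\qquad \ell(x)\le u',\qquad \lambda^{\mathsf T}(u'-\ell(x))=0.$$
This is weak enforceability with market clearing prices in the terminology of [H]. If also $\ell(x)=u'$, it is enforceability.

**Definition.** The prices $\lambda$ *$\delta$-clear* $u$ if there is a finitely supported random pair $(x,u')$ with $\mathbb E u'=u$ such that, in every outcome, $(x,\lambda)$ clears $u'$ and $\|u'-u\|_\infty\le\delta$.

Thus the prices are deterministic, and every player always plays an exact best response.

**Exact clearing.** The main theorem of Harks [H, Theorem 2.3] says that $\lambda$ $0$-clears $u$ if and only if $\mu(\lambda)=\mathrm{OPT}$. That is, $\lambda$ must be dual optimal and the gap must be zero. See also [H, Theorem 3.5] and Harks and Schwarz [HS]. When the gap is positive, these characterizations give no equilibrium. One can then relax either the players' optimality, as in [DHSS], or market clearing, as we do.

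**Approximate clearing.** The best previous bounds that I know are the following.

* The Shapley–Folkman–Starr theorem [St], sharpened in [BR, WT], gives a Euclidean error of order $\sqrt{\min(m,n)}$ times the largest inner diameter of a demand set. Inner diameter is defined in Section 2.
* Guo, Fang and Lu proved the Komlós conjecture [GFL1, GFL2]. With the halving argument of [LSV], this gives an $\ell_\infty$ error of the order of the inner diameter. I regard that consequence as known. The inner diameter can still be of order $\sqrt m$, even for additive valuations.
* Nguyen and Vohra [NV] consider *$\Delta$-substitutes*: demand sets lie in $\{0,1\}^m$, and every edge of their convex hulls changes at most $\Delta$ coordinates. Gross substitutes have $\Delta\le2$, and bundles may be arbitrarily large. For integral supplies they bound the excess demand of each good by $\Delta-1$. Their result also covers preferences that are not quasi-linear.

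**Matroid rounding.** Suppose each of the $d$ elements of a matroid lies in at most $s$ counting constraints. A fractional base can be rounded with error $2s-1$ [KLS] or $O(\sqrt s\log d)$ [BN]. A weighted version of the linear bound is in [BLRT]. Ercan [Er] obtains Komlós-type bounds for strongly base-orderable matroids and totally unimodular systems.

## 2. New results

For a nonempty face $F$ of a polytope, possibly the polytope itself, let $\Pi_F$ be the orthogonal projection onto $\operatorname{span}(F-F)$. For a polytope $Q\subset\mathbb R^m$, let $\omega(Q)$ be the least $\omega\ge0$ such that
$$|z_j-z'_j|\le\omega\,\|\Pi_Fe_j\|_2\qquad\text{for all faces }F\text{ of }Q,\ \ z,z'\in F,\ \ j\in[m].$$
For a nonempty compact set $S\subset\mathbb R^m$, define
$$\rho(S)=\sup_{y\in\operatorname{conv}S}\ \inf\{\omega(Q): Q\text{ is a polytope with vertices in }S,\ y\in Q\}.$$
The *inner diameter* of $S$ is given by the same formula with the Euclidean diameter of $Q$ in place of $\omega(Q)$. A $0/1$-polytope is *$\Delta$-sparse* if each of its edges changes at most $\Delta$ coordinates. We always take $\Delta\ge1$.

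**Lemma 1.**

1. $\rho(S)=0$ if and only if $S$ is convex.
2. $\rho(S)$ is at most the inner diameter of $S$.
3. If $S\subseteq\{0,1\}^m$ and $\operatorname{conv}S$ is $\Delta$-sparse, then $\rho(S)\le\omega(\operatorname{conv}S)\le\sqrt\Delta$.

*Proof.* (1) If $S$ is convex, take $Q=\{y\}$. Conversely, each $y\in Q$ is within $\ell_\infty$-distance $\omega(Q)$ of every vertex of $Q$. Hence $\rho(S)=0$ implies $\operatorname{conv}S\subseteq\overline S=S$.

(2) For $z,z'\in F$ we have $z_j-z_j'=\langle z-z',\Pi_Fe_j\rangle$. Apply Cauchy–Schwarz.

(3) Suppose coordinate $j$ is not constant on $F$. The graph of $F$ is connected, so $F$ has an edge vector $h\in\{0,\pm1\}^m$ with $h_j\ne0$. Therefore
$$\|\Pi_Fe_j\|_2\ge |h_j|/\|h\|_2\ge\Delta^{-1/2}.\tag{1}$$
Since $|z_j-z'_j|\le1$, the claim follows. ∎

The inequality in part 2 can be far from tight. For example, $\{0,1\}^m$ has $\rho\le1$ and inner diameter at least $\sqrt m/2$.

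**Theorem 2 (main theorem).** Let $\lambda\in\mathbb R^m_+$ and $\rho(\lambda)=\max_i\rho(S_i(\lambda))$. The following are equivalent.

* (a) $\lambda$ maximizes $\mu$ on $\mathbb R^m_+$.
* (b) $\lambda$ $\delta$-clears $u$ for some $\delta$.
* (c) $\lambda$ $\delta$-clears $u$ for $\delta=2200\,\rho(\lambda)$.

In any such lottery, each outcome $x$ minimizes $\pi$ subject to $\ell(x)\le u'$, and $\mathbb E\pi(x)=\mu(\lambda)\le\mathrm{OPT}$. If $u$ is a componentwise minimal point of $\operatorname{conv}\ell(X)$, then $\ell(x)=u'$ in every outcome.

A maximizer of $\mu$ exists if some $\bar y\in\operatorname{conv}\ell(X)$ has $\bar y_j<u_j$ for all $j$. If $X$ is finite, $\bar y\le u$ suffices.

By Lemma 1(3), we get the following.

**Corollary 3.** Consider a quasi-linear market with $\Delta$-substitute preferences, in which the empty bundle is allowed. Every supply $u\ge0$ is $2200\sqrt\Delta$-cleared by some prices.

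The order of these bounds cannot be improved, even if one asks for a single equilibrium instead of a lottery.

**Theorem 4 (lower bound).** For every power of two $\Delta\ge4$, there is a market with monotone $\Delta$-substitute valuations and integral supply $u$ such that every vector $u'$ cleared by some pair $(x,\lambda)$ satisfies $\|u'-u\|_\infty\ge\sqrt\Delta/8$.

Harks's theorem on polymatroid games [H, Theorem 4.2] assumes $g_i(x_i)=x_i$. We can treat arbitrary linear consumption.

**Theorem 5 (weighted polymatroid games).** Let each $X_i$ be the set of integer points of an integral polymatroid or of its base polytope. Let $\pi_i$ be linear, and let $g_i(x_i)=G_ix_i$, where all columns of all $G_i$ have Euclidean norm at most $R$. Then $\lambda\in\mathbb R^m_+$ maximizes $\mu$ if and only if it $4400R$-clears $u$.

The upper bounds all come from one rounding theorem. Its setting is as follows.

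* $V=V_1\oplus\dots\oplus V_r$ is an orthogonal sum of finite-dimensional Euclidean spaces, and $P\subset V$ is a polytope.
* Each linear map $A_t:V_t\to\mathbb R^m$ has Euclidean operator norm at most $1$. We put $Ax=\sum_tA_tx_t$ and $a_{tj}=A_t^{\mathsf T}e_j\in V_t$.
* For a face $F$ of $P$, we write $L=\operatorname{span}(F-F)$, $\Pi=\Pi_F$ and $L_t=\{h_t:h\in L\}\subseteq V_t$.

**Theorem 6 (rounding).** Let $\omega\ge0$ and $\kappa\ge1$. Suppose that every face $F$ of $P$ satisfies

* (A1) $|\langle a_{tj},x-x'\rangle|\le\omega\|\Pi a_{tj}\|$ for all $x,x'\in F$ and all $t,j$;
* (A2) $\|v\|^2\le\kappa\|\Pi v\|^2$ for all $t$ and all $v\in L_t$.

Then every $y\in P$ is a convex combination of vertices $z$ of $P$ with
$$\|A(z-y)\|_\infty\le2180\,\omega\sqrt\kappa .$$

**Corollary 7.**

1. Let $Q_1,\dots,Q_n\subset\mathbb R^m$ be polytopes, and let $y_i\in Q_i$. There are jointly distributed random vertices $z_i$ of $Q_i$ with $\mathbb Ez_i=y_i$ such that always
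$$\Big\|\sum_i(z_i-y_i)\Big\|_\infty\le2180\max_i\omega(Q_i).$$
2. Let $P\subset\mathbb R^d$ be a $\Delta$-sparse $0/1$-polytope, and let $A\in\mathbb R^{m\times d}$ have columns of Euclidean norm at most $1$. Every $y\in P$ is a convex combination of vertices $z$ with $\|A(z-y)\|_\infty\le2180\,\Delta$.

*Proof.* (1) Take $V_i=\mathbb R^m$, $A_i=I$ and $P=\prod_iQ_i$. Faces of $P$ are products of faces. So (A1) holds with $\omega=\max_i\omega(Q_i)$. Also $L_i\subseteq L$, so (A2) holds with $\kappa=1$.

(2) Take $V_t=\mathbb Re_t$, so that $a_{tj}=A_{jt}e_t$. If coordinate $t$ is constant on $F$, both conditions are trivial for $t$. Otherwise inequality (1) gives them with $\omega=\sqrt\Delta$ and $\kappa=\Delta$. ∎

Matroid base polytopes are $2$-sparse, so part 2 is the Komlós bound under an arbitrary matroid constraint. In particular, it gives error $O(\sqrt s)$ for degree-bounded bases. Because the mean is preserved, one of the resulting bases also costs no more than $y$, for any given linear cost.

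These are existence results, and I claim no running time. The constants are not optimized. Corollary 3 improves the order of the bound $\Delta-1$, but is numerically smaller only for very large $\Delta$.

**Credit for the method.** The proof of Theorem 6 builds on the spectral method of [GFL2]; see also Bansal's exposition [Ba]. From that work come the weighted Gram form with a reserve term and a rank-one term, the removal of dominant entries, and the second-order eigenvalue argument. It in turn credits energy corrections and exponential row weights to Bansal–Jiang and Guillen–Kobzar.

That method works on the cube and counts fractional coordinates. A face of a $\Delta$-sparse polytope can have $\Delta$ times as many fractional coordinates as dimensions, so this count no longer measures the available freedom. The new steps are to measure rows by their projections onto the current face, to place the Gram form on the space of symmetric operators of that face, and to compare curvatures block by block. The proof below is self-contained.

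## 3. Proof of the rounding theorem

If $\omega=0$, then $A$ is constant on $P$ and there is nothing to prove. So rescale $P$ to make $\omega=1$, and assume $\dim V\ge1$.

For symmetric operators on $V$, write $\langle B,Z\rangle=\operatorname{tr}(BZ)$ and $\|Z\|^2=\operatorname{tr}Z^2$. Put
$$\alpha=\frac1{42\sqrt\kappa},\qquad \beta(\sigma)=84\sqrt{\kappa\sigma}\,\ln\frac{32}\sigma\quad(0<\sigma\le4).$$

We construct a finitely branching martingale that starts at $y$ and moves to a face of smaller dimension at each step. The *current face* $F$ is the smallest face containing the current point, and $k=\dim F$.

### 3.1 Records and admissible points

Each *row* $j\in[m]$ is *waiting*, *active* or *finished*. Its record consists of this status, a set $T_j\subseteq[r]$, a scale $\sigma_j\in[0,8]$ and a reference point $x^j\in P$. Initially every row is waiting, with $T_j=[r]$, $\sigma_j=8$ and $x^j=y$. Define
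$$B_j=\sum_{t\in T_j}a_{tj}a_{tj}^{\mathsf T},\qquad \tau_j=\langle B_j,\Pi\rangle=\sum_{t\in T_j}\|\Pi a_{tj}\|^2,$$
$$D_j(x)=\sum_{t\in T_j}\langle a_{tj},x-x^j\rangle,\qquad E_j(x)=\sum_{t\in T_j}\langle a_{tj},x-x^j\rangle^2.$$
Since $\sum_jB_j\preceq\bigoplus_tA_t^{\mathsf T}A_t\preceq I$, we have
$$\sum_j\tau_j\le k.\tag{2}$$
An active row will always have $0<\sigma_j\le4$. Its *weight* is
$$w_j(x)=\cosh\!\Big(\frac{\alpha D_j(x)}{\sqrt{\sigma_j}}\Big)\exp\!\Big(-\frac{E_j(x)}{40\sigma_j}\Big).$$

Let $\mathcal S_F$ be the space of symmetric operators $Z$ with $Z=\Pi Z\Pi$. Define the quadratic form
$$N(Z)=18\|Z\|^2-\sum_{j=1}^m\sigma_j\operatorname{tr}(B_jZ^2)-\frac{(\operatorname{tr}Z)^2}{\dim V}.$$
The sum lies between $0$ and $8\|Z\|^2$, and the last fraction lies between $0$ and $\|Z\|^2$. Hence
$$9\|Z\|^2\le N(Z)\le18\|Z\|^2.\tag{3}$$

Given $F$ and the records, call $x\in F$ *admissible* if

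* (I1) $D_j(x)=0$ for every waiting row;
* (I2) $|D_j(x)|\le\beta(\sigma_j)$ for every active row;
* (I3) $\sum_{j\text{ active}}w_j(x)\langle B_j,Z\rangle^2\le N(Z)$ for all $Z\in\mathcal S_F$.

Initially $y$ is admissible. An admissible point stays admissible when $F$ is replaced by a smaller face containing it, because $\mathcal S_F$ shrinks.

### 3.2 Restarts

At the beginning, and after each move, we *restart* every unfinished row with $\tau_j\le\sigma_j/2$, as follows.

1. While some $t\in T_j$ has $\|\Pi a_{tj}\|^2>\tau_j/(32\kappa)$, delete one such $t$ from $T_j$ and recompute $\tau_j$.
2. Set $\sigma_j=\tau_j$, and let $x^j$ be the current point. Declare the row active if $\sigma_j>0$, and finished otherwise.

**Lemma 8.** A restart preserves admissibility of the current point.

*Proof.* Let $\sigma,B$ be the old data of the row and $\sigma',B'$ the new data. Then $\sigma'\le\sigma/2$ and $B'\preceq B$. After the restart $D_j=0$ at the current point, and $w_j=1$ there if the row is active. So (I1) and (I2) hold.

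For $Z\in\mathcal S_F$, Cauchy–Schwarz gives, with sums over the new $T_j$,
$$\langle B',Z\rangle^2=\Big(\sum_t\langle\Pi a_{tj},Za_{tj}\rangle\Big)^2\le\sigma'\operatorname{tr}(B'Z^2).$$
Therefore
$$\langle B',Z\rangle^2+\sigma'\operatorname{tr}(B'Z^2)\le\sigma\operatorname{tr}(BZ^2).$$
So the increase of $N(Z)$ covers the row's new term on the left of (I3). Its old term, if any, was nonnegative and disappears. ∎

After all restarts have been made, the following hold:

* (P1) Every unfinished row has $\tau_j>\sigma_j/2$.
* (P2) Every active row has $\|\Pi a_{tj}\|^2\le\sigma_j/(32\kappa)$ for all $t\in T_j$, and $E_j\le\sigma_j$ throughout $F$.

Indeed, both parts of (P2) held at the row's latest restart, the second by (A1). Both persist as the face shrinks.

### 3.3 An admissible point can move in two opposite directions

**Lemma 9.** Suppose $k\ge1$ and (P1), (P2) hold. Let $x$ be any admissible point in the relative interior of $F$. Then there is $h\in L\setminus\{0\}$ such that $x+sh$ is admissible for all sufficiently small $|s|$.

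*Proof.* The records stay fixed throughout. We impose fewer than $k$ homogeneous linear equations on $h\in L$. Sums over $j$ in this proof run over active rows.

**Step 1: waiting and tight rows.** Waiting rows have $\tau_j>4$. By (2), there are fewer than $k/4$ of them.

Putting $Z=\Pi$ in (I3) and using (3) gives
$$\sum_jw_j(x)\tau_j^2\le18k.\tag{4}$$
Call an active row *tight* if $|D_j(x)|=\beta(\sigma_j)$. For such a row, (P1) and (P2) give
$$w_j(x)\tau_j^2\ge\frac12\Big(\frac{32}{\sigma_j}\Big)^2e^{-1/40}\,\frac{\sigma_j^2}4=128e^{-1/40}>72.$$
So there are at most $k/4$ tight rows.

For each waiting or tight row, impose $\sum_{t\in T_j}\langle a_{tj},h\rangle=0$. These are fewer than $k/2$ equations. They ensure (I1) and (I2) at $x+sh$ for small $|s|$.

**Step 2: (I3) as an eigenvalue bound.** Equip $\mathcal S_F$ with the inner product $(\cdot,\cdot)$ whose quadratic form is $N$. Define $b_j\in\mathcal S_F$ by $(b_j,Z)=\langle B_j,Z\rangle$ for all $Z\in\mathcal S_F$. Define a positive semidefinite operator on $\mathcal S_F$ by
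$$M(s)Z=\sum_jw_j(x+sh)\,(b_j,Z)\,b_j.$$
Condition (I3) at $x+sh$ says that $M(s)\preceq I$.

The operator $M=M(0)$ does not depend on $h$. If its largest eigenvalue is less than $1$, any nonzero $h$ from Step 1 works by continuity. So assume this eigenvalue equals $1$.

We claim it is simple. Otherwise its eigenspace contains a nonzero $Z$ with $\operatorname{tr}Z=0$, and this $Z$ gives equality in (I3). Let $|Z|=(Z^2)^{1/2}\in\mathcal S_F$. Since $B_j\succeq0$,
$$\langle B_j,|Z|\rangle\ge|\langle B_j,Z\rangle|,\qquad\text{while}\qquad N(|Z|)=N(Z)-\frac{(\operatorname{tr}|Z|)^2}{\dim V}<N(Z).$$
Thus $|Z|$ violates (I3), a contradiction.

Let $1=\theta_1>\theta_2\ge\dots\ge0$ be the eigenvalues of $M$, with orthonormal eigenvectors $v=v_1,v_2,\dots$.

**Step 3: few eigenvalues are large.** Fix an active row $j$. For $t\in T_j$, let $a'_{tj}$ be the orthogonal projection of $a_{tj}$ onto $L_t$. For $\xi\in L$,
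$$\langle a_{tj},\xi\rangle=\langle a_{tj},\xi_t\rangle=\langle a'_{tj},\xi_t\rangle=\langle a'_{tj},\xi\rangle.$$
Hence $\Pi a'_{tj}=\Pi a_{tj}$. By (A2) and (P2), $\|a'_{tj}\|^2\le\sigma_j/32$. Using (P1), we get for $\xi\in L$
$$\langle \xi,B_j\xi\rangle=\sum_{t\in T_j}\langle a'_{tj},\xi_t\rangle^2\le\frac{\sigma_j}{32}\|\xi\|^2\le\frac{\tau_j}{16}\|\xi\|^2.$$
So the positive semidefinite operator $\Pi B_j\Pi$ has trace $\tau_j$ and eigenvalues at most $\tau_j/16$. It follows that $\|\Pi B_j\Pi\|^2\le\tau_j^2/16$. By (3),
$$(b_j,b_j)=\max_{0\ne Z\in\mathcal S_F}\frac{\langle \Pi B_j\Pi,Z\rangle^2}{N(Z)}\le\frac{\tau_j^2}{144}.$$
With (4), this gives $\operatorname{tr}M\le k/8$. Hence at most $k/4$ eigenvalues exceed $1/2$.

For each $l$ with $\theta_l>1/2$, including $l=1$, impose
$$(v_l,M'(0)v)=0.\tag{5}$$
These equations are linear in $h$.

**Step 4: comparing two quadratic forms.** Put $p_j=w_j(x)(b_j,v)^2$. On the space $\widehat L=\bigoplus_tL_t\supseteq L$, define
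$$U_j(h)=\sum_{t\in T_j}\langle a_{tj},h\rangle,\qquad R_j(h)=\sum_{t\in T_j}\langle a_{tj},h\rangle^2,$$
$$\Phi(h)=\sum_j\frac{p_j}{\sigma_j}U_j(h)^2,\qquad \Psi(h)=\sum_j\frac{p_j}{\sigma_j}R_j(h).$$
Since $a_{tj}\in V_t$, we have $\Psi(h)=\sum_t\Phi(h_t)$.

Orthonormal bases of the $L_t$ together form an orthonormal family in $V$. Summing (A2) over this family gives $\dim\widehat L\le\kappa\operatorname{tr}\Pi=\kappa k$.

Now choose in each $L_t$ a basis in which the restriction of $\Phi$ is diagonal with entries in $\{0,1\}$. In the combined basis of $\widehat L$, the matrix of $\Psi$ is the diagonal part of the matrix of $\Phi$. Since $\Phi$ is positive semidefinite, its rows and columns with zero diagonal entry vanish.

On the remaining coordinates, $\Psi$ is the identity matrix and $\Phi$ has trace at most $\kappa k$. So at most $k/4$ eigenvalues of that matrix of $\Phi$ exceed $4\kappa$. By imposing at most $k/4$ further linear equations, we ensure
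$$\Phi(h)\le4\kappa\Psi(h).\tag{6}$$

Steps 1, 3 and 4 impose fewer than $k$ equations in total. Fix a nonzero solution $h\in L$.

**Step 5: the largest eigenvalue does not increase.** Suppose first that $\Psi(h)=0$. Then $w_j(x+sh)$ is constant in $s$ whenever $(b_j,v)\ne0$. Hence $M(s)v=v$. All other eigenvalues remain below $1$ for small $|s|$, so (I3) holds.

Suppose now that $\Psi(h)>0$. Put $f_j(s)=\ln w_j(x+sh)$. All derivatives below are taken at $s=0$. We have
$$f_j'=\frac{\alpha U_j}{\sqrt{\sigma_j}}\tanh\!\Big(\frac{\alpha D_j(x)}{\sqrt{\sigma_j}}\Big)-\frac1{20\sigma_j}\sum_{t\in T_j}\langle a_{tj},x-x^j\rangle\langle a_{tj},h\rangle.$$
By Cauchy–Schwarz and (P2), the last sum has square at most $\sigma_jR_j$. Also $(\ln\cosh)''\le1$. Therefore
$$(f_j')^2\le\frac{2\alpha^2U_j^2+R_j/200}{\sigma_j},\qquad f_j''\le\frac{\alpha^2U_j^2-R_j/20}{\sigma_j}.\tag{7}$$

For $Z\in\mathcal S_F$ with $(Z,Z)=1$, Cauchy–Schwarz and $M\preceq I$ give
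$$(Z,M'v)^2=\Big(\sum_jw_j(x)f_j'\,(b_j,v)(b_j,Z)\Big)^2\le(Z,MZ)\sum_jp_j(f_j')^2\le\sum_jp_j(f_j')^2.$$
Thus
$$(M'v,M'v)\le\sum_jp_j(f_j')^2.\tag{8}$$

The largest eigenvalue $\theta(s)$ of $M(s)$ is simple near $0$, and hence smooth there. By (5), $\theta'=(v,M'v)=0$. The standard second-order perturbation formula reads
$$\theta''=(v,M''v)+2\sum_{l\ge2}\frac{(v_l,M'v)^2}{1-\theta_l}.$$
The first term equals $\sum_jp_j\big(f_j''+(f_j')^2\big)$. By (5), only indices with $\theta_l\le1/2$ contribute to the second. Applying (8), (7) and (6) in turn,
$$\theta''\le\sum_jp_j\big(f_j''+5(f_j')^2\big)\le11\alpha^2\Phi(h)-\frac{\Psi(h)}{40}\le\Big(\frac{44}{1764}-\frac1{40}\Big)\Psi(h)<0.$$
So $\theta(s)\le1$ for small $|s|$, which is (I3). ∎

### 3.4 The martingale and its error

Suppose the restarts have been made and $k\ge1$. The set $K$ of admissible points is compact and contains the current point. Every extreme point of $\operatorname{conv}K$ belongs to $K$. By Lemma 9, it lies on the relative boundary of $F$.

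By Minkowski's theorem, the current point is therefore a finite convex combination of admissible points on the relative boundary of $F$. Move to one of them with the corresponding probability, update $F$, and make the restarts. By Lemma 8 the new point is admissible, so we can repeat.

After at most $\dim P$ moves we reach a random vertex $z$ with $\mathbb Ez=y$. Fix an outcome and a row $j$. In
$$(A(z-y))_j=\sum_t\langle a_{tj},z-y\rangle,$$
split each term into its change while $t\in T_j$ and its change after $t$ is deleted.

*Changes before deletion.* These sum to zero over the waiting period, by (I1). They vanish once the row is finished, since then $\Pi a_{tj}=0$ for all $t\in T_j$. Between two consecutive restarts they sum to at most $\beta(\sigma_j)$ in absolute value, by (I2).

The successive active scales are at most $4\cdot2^{-q}$ for $q=0,1,\dots$. The function $\beta$ is increasing on $(0,4]$, because $\ln8>2$. So these changes contribute at most
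$$\sum_{q\ge0}\beta(4\cdot2^{-q})=168\sqrt\kappa\,\ln2\sum_{q\ge0}(q+3)2^{-q/2}=168(10+6\sqrt2)(\ln2)\sqrt\kappa<2153\sqrt\kappa.$$

*Changes after deletion.* Suppose $t$ is deleted when $\tau_j=\tau$ and $\|\Pi a_{tj}\|^2=\nu>\tau/(32\kappa)$. The vertex $z$ lies in the face that is current at that time. By (A1), the total later change of this term has absolute value at most $\sqrt\nu$. Moreover,
$$\sqrt\tau-\sqrt{\tau-\nu}\ge\frac{\nu}{2\sqrt\tau}\ge\frac{\sqrt\nu}{2\sqrt{32\kappa}}.$$
The quantity $\tau_j$ never increases, and it is at most $4$ at the first deletion. By telescoping, all deleted terms together contribute at most $4\sqrt{32\kappa}<23\sqrt\kappa$.

The total is less than $2180\sqrt\kappa$. This proves Theorem 6. ∎

## 4. Proofs of the pricing theorems

The next lemma is the standard optimality condition for the Lagrangian dual. We include a proof for completeness.

**Lemma 10.** If $\lambda$ maximizes $\mu$ on $\mathbb R^m_+$, there are $y_i\in\operatorname{conv}S_i(\lambda)$ whose sum $y$ satisfies $y\le u$ and $\lambda^{\mathsf T}(u-y)=0$.

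*Proof.* Otherwise the compact convex set $C=\sum_i\operatorname{conv}S_i(\lambda)$ is disjoint from the closed convex set
$$Y=\{y\le u: y_j=u_j\text{ whenever }\lambda_j>0\}.$$
Choose $\eta$ with $\min_{y\in C}\eta^{\mathsf T}y>\sup_{y\in Y}\eta^{\mathsf T}y$. The supremum is finite, so $\eta_j\ge0$ whenever $\lambda_j=0$, and the supremum equals $\eta^{\mathsf T}u$. In particular, $\lambda+s\eta\ge0$ for small $s>0$.

Write $\mathcal L(x,\lambda)=\pi(x)+\lambda^{\mathsf T}(\ell(x)-u)$, and let $x^s$ minimize $\mathcal L(\cdot,\lambda+s\eta)$ on $X$. Then
$$\mathcal L(x^s,\lambda)+s\,\eta^{\mathsf T}(\ell(x^s)-u)=\mu(\lambda+s\eta)\le\mu(\lambda)\le\mathcal L(x^s,\lambda).$$
It follows that $\eta^{\mathsf T}\ell(x^s)\le\eta^{\mathsf T}u$, and that $\mathcal L(x^s,\lambda)\to\mu(\lambda)$ as $s\downarrow0$.

Let $x$ be a cluster point of $x^s$ as $s\downarrow0$. By lower semicontinuity it minimizes $\mathcal L(\cdot,\lambda)$, so $x_i\in\mathrm{BR}_i(\lambda)$ for all $i$. Then $\ell(x)\in C$ and $\eta^{\mathsf T}\ell(x)\le\eta^{\mathsf T}u$, a contradiction. ∎

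**Proof of Theorem 2.**

*(a) implies (c).* Take $y_i$ and $y$ from Lemma 10. Choose polytopes $Q_i\ni y_i$ with vertices in $S_i(\lambda)$ and
$$\omega(Q_i)\le\frac{2200}{2180}\,\rho(\lambda).$$
If $\rho(\lambda)>0$, this is possible by definition. If $\rho(\lambda)=0$, Lemma 1(1) lets us take $Q_i=\{y_i\}$.

Let $z_i$ be the random vertices from Corollary 7(1). For each vertex $z_i$, fix $x_i\in\mathrm{BR}_i(\lambda)$ with $g_i(x_i)=z_i$. Set
$$u'=\ell(x)+(u-y).$$
Then $(x,\lambda)$ clears $u'$. The vector $u'-u=\sum_i(z_i-y_i)$ has mean zero and $\ell_\infty$-norm at most $2200\rho(\lambda)$.

*(c) implies (b).* This is immediate.

*(b) implies (a).* In every outcome,
$$\mu(\lambda)=\mathcal L(x,\lambda)=\pi(x)+\lambda^{\mathsf T}(u'-u).$$
Taking expectations gives $\mathbb E\pi(x)=\mu(\lambda)$. Since $\mathbb E\ell(x)\le u$, every $\lambda'\ge0$ satisfies
$$\mu(\lambda')\le\mathbb E\mathcal L(x,\lambda')\le\mathbb E\pi(x)=\mu(\lambda).$$

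*Properties of the lottery.* Weak duality gives $\mu(\lambda)\le\mathrm{OPT}$. If $\tilde x\in X$ has $\ell(\tilde x)\le u'$, then
$$\pi(x)+\lambda^{\mathsf T}u'=\pi(x)+\lambda^{\mathsf T}\ell(x)\le\pi(\tilde x)+\lambda^{\mathsf T}\ell(\tilde x)\le\pi(\tilde x)+\lambda^{\mathsf T}u'.$$
So $x$ is optimal for $u'$. If $u$ is minimal in $\operatorname{conv}\ell(X)$, then $\mathbb E\ell(x)=u$. The nonnegative vector $u'-\ell(x)$ then has mean zero, so it always vanishes.

*Existence of a maximizer.* The function $\mu$ is finite and concave on $\mathbb R^m$, hence continuous. Writing $\bar y$ as a finite convex combination of loads gives $\mu(\lambda)\le c+\lambda^{\mathsf T}(\bar y-u)$ for a constant $c$. If $\bar y_j<u_j$ for all $j$, the superlevel sets of $\mu$ in $\mathbb R^m_+$ are compact. If $X$ is finite and $\bar y\le u$, maximizing $\mu$ is a feasible linear program with bounded objective. In both cases the maximum is attained. ∎

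**Proof of Theorem 5.** The "if" direction is part of Theorem 2.

For the converse we use two standard facts about generalized polymatroids, a class that includes polymatroids and their base polytopes; see [FT]. A nonempty intersection of an integral generalized polymatroid with an integral box is again an integral generalized polymatroid. Every edge of a generalized polymatroid is parallel to some $e_a$ or $e_a-e_b$.

Let $\lambda$ maximize $\mu$. The set $\mathrm{BR}_i(\lambda)$ consists of the integer points of a face $F_i$ of $\operatorname{conv}X_i$. Lemma 10 gives $\xi_i\in F_i$ such that $y=\sum_iG_i\xi_i$ satisfies $y\le u$ and $\lambda^{\mathsf T}(u-y)=0$.

Let $C_i=\lfloor\xi_i\rfloor+[0,1]^{d_i}$. Then $F_i\cap C_i$ contains $\xi_i$ and is a face of $(\operatorname{conv}X_i)\cap C_i$. By the two facts, it is an integer translate of a $2$-sparse $0/1$-polytope. The same is true of the product $\prod_i(F_i\cap C_i)$.

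Apply Corollary 7(2) to this product and the matrix $[G_1\,\cdots\,G_n]$, rescaled by $R$. We get a random profile $x$ of best responses with $\mathbb E\ell(x)=y$ and $\|\ell(x)-y\|_\infty\le4360R$. Set $u'=\ell(x)+u-y$ as before. ∎

## 5. Proof of the lower bound

We adapt the classical Hadamard lower bound for discrepancy. Let $d=\Delta/2\ge2$, and let $H$ be a $d\times d$ Hadamard matrix.

The goods are the pairs $(j,s)\in[d]\times\{\pm1\}$, each with supply $d/2$. There are $d$ buyers, each of whom may buy any set of goods. Buyer $i$ has value $1$ for a set containing at least one of
$$W_i^+=\{(j,H_{ji}):j\in[d]\},\qquad W_i^-=\{(j,-H_{ji}):j\in[d]\},$$
and value $0$ otherwise. These valuations are monotone. They are $\Delta$-substitutes because there are only $\Delta$ goods.

Suppose $(x,\lambda)$ clears $u'$ and $\delta=\|u'-u\|_\infty<\sqrt d/5$. Every good has load at most $d/2+\delta$. Every good with positive price has load at least $d/2-\delta>0$.

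Let $q$ be the number of buyers who receive value $0$. We claim that $q\le2\delta$. These buyers pay nothing, and every other buyer pays at most $1$. If $q>0$, consider a buyer $i$ with value $0$. Both $W_i^+$ and $W_i^-$ must cost at least $1$. The two sets are disjoint, so the prices sum to at least $2$. Hence
$$d-q\ge\lambda^{\mathsf T}\ell(x)\ge2(d/2-\delta),$$
which proves the claim.

For each buyer with value $1$, choose a sign $\varepsilon_i\in\{\pm1\}$ such that her bundle contains $W_i^{\varepsilon_i}$. Put $\varepsilon_i=0$ for the others. Good $(j,s)$ has load at least $(d-q+s(H\varepsilon)_j)/2$. So $|(H\varepsilon)_j|\le2\delta+q\le4\delta$ for all $j$.

On the other hand, $\|H\varepsilon\|_2^2=d(d-q)$. Thus $d-q\le16\delta^2$, and
$$d\le16\delta^2+2\delta<\frac{16d}{25}+\frac{2\sqrt d}5.$$
This is false for $d\ge2$. Therefore $\delta\ge\sqrt d/5\ge\sqrt\Delta/8$, proving Theorem 4. ∎

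In this market $\rho(\lambda)\le\sqrt\Delta$ for all $\lambda$. So the bound in Theorem 2 is also optimal up to its constant.

## 6. Costs that depend on the load

Theorem 2 evaluates costs at the target $u$. If costs do not depend on that parameter, each $u'$ is weakly enforceable in exactly the sense of [H]. This covers the Walrasian markets without externalities, the trading networks and the congestion control models of [H], provided the strategy sets are compact.

Under arbitrary dependence on the parameter, one cannot also require costs to be evaluated at $u'$. Take one resource and $X_i=\{0,1,2\}$, so that $\rho\le2$. Let every player value $0,1,2$ units at $(0,0,2)$, except that player 1 has values $(0,10,10)$ when the parameter is an even integer. No $u'\in[2,2n-2]$ is cleared with values evaluated at $u'$:

* A price below $1$ gives load at least $2n-1$.
* A price above $1$ gives load at most $1$.
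* At price $1$, the load is odd if $u'$ is an even integer, and even otherwise.

For atomic congestion games with common resource costs, however, we do obtain exact Nash equilibria.

**Corollary 11.** Let $X_i\subseteq\{0,1\}^m$ have $\Delta$-sparse convex hulls, and let $g_i(x_i)=x_i$. Let player $i$ have cost $\sum_jc_j(\ell_j(x))x_{ij}$, where each $c_j$ is nondecreasing. Then every componentwise minimal $u\in\operatorname{conv}\ell(X)$ is a convex combination of loads $\ell(x)$ with $\|\ell(x)-u\|_\infty\le2200\sqrt\Delta$, where each $x$ is a pure Nash equilibrium under some nonnegative tolls.

*Proof.* The only feasible point of the linear program $\min\{\mathbf 1^{\mathsf T}y:y\in\operatorname{conv}\ell(X),\ y\le u\}$ is $u$. By duality there is $\nu\ge0$ such that $u$ minimizes $p^{\mathsf T}y$ on $\operatorname{conv}\ell(X)$, where $p=\mathbf 1+\nu>0$. Thus $u=\sum_iy_i$ with $y_i$ in the $p$-minimal face of $\operatorname{conv}X_i$.

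Apply Corollary 7(1) and Lemma 1(3) to these faces. For an outcome $x$, set $\lambda_j=\gamma p_j-c_j(\ell_j(x))$, with $\gamma>0$ large enough that $\lambda\ge0$. The total cost of player $i$ is then $\gamma p^{\mathsf T}x_i$.

If she deviates to $x_i'$, each resource $j$ that she then uses has load at least $\ell_j(x)$. So her total cost is at least $\gamma p^{\mathsf T}x'_i\ge\gamma p^{\mathsf T}x_i$. This last comparison is the one used in [H, Theorem 5.3]. ∎
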